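# Bourgain–Brezis inequalities with the exterior derivative on symmetric spaces, and their limits in nonpositive curvature

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All manifolds have dimension $m\ge2$. Put $m'=m/(m-1)$ and $(f,\phi)=\int\langle f,\phi\rangle\,dV$. We identify vector fields with 1-forms, so that $\operatorname{div}f=0$ reads $d^*f=0$. Derivatives are distributional. The weak $L^m$ norm is
$$\|u\|_{m,\infty}=\sup_{0<|E|<\infty}|E|^{-1/m'}\int_E|u|\ \le\ \|u\|_m .$$

### Previous results

Chanillo, Van Schaftingen and Yung [CVY] proved that on a symmetric space of non-compact type,
$$|(f,\phi)|\le C\|f\|_1\|\nabla\phi\|_m \tag{1}$$
for smooth vector fields with $\operatorname{div}f=0$ and $\phi$ compactly supported. They proposed to study on which geometric structures (1) holds globally. To my knowledge, (1) is still the best result of this kind on these spaces.

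On $\mathbb R^m$, (1) is due to Bourgain and Brezis [BB]; see also [VS]. There the Lorentz endpoint was reached by Hernandez and Spector [HS]; see also Stolyarov [St]. Goodman, Hernández and Spector [GHS] recently obtained that endpoint for forms on compact manifolds. Primitives of $L^1$ forms on Euclidean spaces and Heisenberg groups are studied in [BFP].

Two related results are known on a symmetric space of non-compact type and rank $r$.

- Closed bounded forms of degree $>r$ have bounded primitives (Wienhard [W]).
- For $1<p<\infty$, the $L^p$-cohomology vanishes below degree $r$ and is Hausdorff in degree $r$. This conjecture of Gromov was proved by Bader, Bader, Bader and Sauer [BBBS, Corollary 1.19].

Neither concerns the critical Sobolev endpoint.

### New results

In Theorems A and B, $X$ is a symmetric space of non-compact type, of dimension $m$ and rank $r$, with any invariant metric. Constants depend only on $X$.

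**Theorem A.** *Let $1\le k\le m-1$. For every $k$-form $f\in L^1(X)$ with $d^*f=0$ and every $k$-form $\phi\in C_c^\infty(X)$,*
$$|(f,\phi)|\le C\,\|f\|_1\,\|d\phi\|_{m,\infty}. \tag{2}$$

This improves (1) in three ways: $d\phi$ replaces the full gradient, weak $L^m$ replaces $L^m$, and forms of higher degree are covered. Because only $d\phi$ appears, we can also solve the endpoint equations globally.

**Theorem B.**

*(a) Every closed form $F\in L^1(X)$ of degree $1,\dots,m-1$ has a primitive $U$ with $\|U\|_{L^{m',1}}\le C\|F\|_1$.*

*(b) Every closed form $\omega\in L^{m,\infty}(X)$ of degree $j$, with $2\le j\le m$ and $j\ne r$, has a primitive $\theta$ with $\|\theta\|_\infty\le C\|\omega\|_{m,\infty}$.*

*(c) If $1\le k<r$ and $\phi\in C_c^\infty(X)$ is a $k$-form, there is $\theta$ with $d\theta=d\phi$ and $\|\theta\|_\infty+\|\theta\|_{W^{1,m}}\le C\|d\phi\|_m$.*

The next theorem addresses the question of [CVY] beyond symmetric spaces. Say that $M$ has *bounded geometry* if it is complete, with bounded Ricci curvature and positive injectivity radius.

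**Theorem C.**

*(a) Let $M$ have bounded geometry. Suppose that for some $n\in(m,\infty]$ and $c>0$,*
$$|\partial\Omega|\ge c|\Omega|^{1-1/n}\tag{3}$$
*for all relatively compact smooth open sets $\Omega$. Then for $k\ge1$, all $k$-forms $f\in L^1$ with $d^*f=0$, and all $k$-forms $\phi\in C_c^\infty$,*
$$|(f,\phi)|\le C\|f\|_1\|\nabla\phi\|_{m,\infty}.$$

*(b) For every $m\ge3$, inequality (1) fails on some Cartan–Hadamard $m$-manifold with $-1\le\sec\le0$. It also fails on one with $\sec\le-1$.*

For $n=\infty$, condition (3) says that the Cheeger constant is positive. Hence (1) holds on every Cartan–Hadamard manifold of pinched negative curvature, and by (b) neither pinching bound can be removed. The first manifold in (b) has bounded geometry and satisfies (3) with $n=m$, by [HoS]. So the condition $n>m$ is sharp.

Finally, Theorem A is not a formal consequence of the gradient inequality, and the exception in Theorem B(b) is needed.

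**Proposition D.**

*(i) On $\mathbb R\times\mathbb H^2$, inequality (1) holds but (2) fails for $k=1$, even with $\|d\phi\|_3$ on the right.*

*(ii) On $(\mathbb H^2)^r$ with $r\ge2$, the estimate in Theorem B(b) fails for $j=r$, even with $\|\omega\|_m$ on the right.*

### Method

We separate small and large scales. Small scales are handled by the Euclidean theorem of [HS]. At large scales the difficult case is $k<r$, which includes vector fields on every space of higher rank. For this case we construct an explicit homotopy operator from the flows in $r$ singular directions and Kostant's theorem (Proposition 3).

The cohomological consequence of Proposition 3 is the theorem of [BBBS]. We do not claim that consequence as new, although the proof here does not use their work. Flow homotopies in $L^p$-cohomology go back to Pansu [P]; see also [BR]. The weight-raising iteration is modelled on Rumin's construction [R].

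## 2. The local estimate

By [HS, Theorem 1.1], the Riesz potential satisfies $\|I_1V\|_{L^{m',1}}\le C\|V\|_1$ for divergence-free $V\in L^1(\mathbb R^m;\mathbb R^m)$. Write $\eta=I_1(-\Delta)^{1/2}\eta$, and use the boundedness of the Riesz transforms on $L^{m,\infty}$. For each component $V^i$ this gives
$$\Big|\int V^i\eta\Big|\le C\|V\|_1\|\nabla\eta\|_{m,\infty},\qquad \eta\in C_c^\infty(\mathbb R^m).\tag{4}$$

Let $M$ have bounded geometry. Harmonic coordinates [A], after a fixed dilation, give charts $U_\nu\cong B_3\subset\mathbb R^m$ with the following properties.

- They have bounded overlap, and each lies in a metric ball of radius 1.
- The coefficients $g_{ij}$ and $g^{ij}$ are uniformly bounded in $C^1$.
- There is a smooth partition of unity $\chi_\nu$, uniformly bounded in $C^1$, with $\chi_\nu$ supported in the coordinate ball $B_1$.

Fix $\zeta\in C_c^\infty(B_3)$ equal to 1 on $B_2$, and put
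$$[\psi]=\sup_{x\in M}\Big(\|\nabla\psi\|_{L^{m,\infty}(B(x,1))}+\|\psi\|_{L^1(B(x,1))}\Big).$$

**Lemma 1.** *Let $f\in L^1$ and $\psi\in W^{1,1}_{\rm loc}$ be $k$-forms, with $k\ge1$ and $d^*f=0$. If one of them lies in $C_c^\infty$, then $|(f,\psi)|\le C\|f\|_1[\psi]$.*

*Proof.* First let $V\in L^1(B_3;\mathbb R^m)$ be divergence-free in $B_3$. The function $e=\nabla\zeta\cdot V$ has mean zero and vanishes on $B_2$. Bogovskiĭ's operator (see [CM]) gives a field $W$ supported in $\overline{B_3}$ with
$$\operatorname{div}W=e\ \text{ in }\mathbb R^m,\qquad |W(x)|\le C\int|x-y|^{1-m}|e(y)|\,dy.$$
Thus $\|W\|_1+\|W\|_{L^\infty(B_1)}\le C\|V\|_{L^1(B_3)}$. Applying (4) to $\zeta V-W$ gives
$$\Big|\int V^i\eta\Big|\le C\|V\|_{L^1(B_3)}\big(\|\nabla\eta\|_{m,\infty}+\|\eta\|_1\big),\qquad\eta\in C_c^\infty(B_1).\tag{5}$$
If $V$ is bounded, mollification extends (5) to $\eta\in W^{1,1}$ compactly supported in $B_1$.

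In a chart, $d^*f=0$ says that $V^i=\sqrt{\det g}\,f^{i\,i_2\dots i_k}$ is divergence-free for each choice of $i_2,\dots,i_k$. Apply (5) with $\eta=\chi_\nu\psi_{i\,i_2\dots i_k}$. We have $|\nabla\eta|\le C(|\nabla\psi|+|\psi|)$. Also $\|\psi\|_{L^m(B_1)}\le C[\psi]$, by Kato's inequality $|d|\psi||\le|\nabla\psi|$ and the Sobolev–Poincaré inequality. Hence
$$|(f,\chi_\nu\psi)|\le C\|f\|_{L^1(U_\nu)}[\psi].$$
Sum over $\nu$. ∎

**Proof of Theorem C(a).** Let $u=|\phi|$. For $j\in\mathbb Z$ put
$$t_j=\inf\{t\ge0:|\{u>t\}|\le2^j\},$$
so that $t_j=0$ for large $j$. The function $u$ is smooth where it is positive. Sard's theorem, the coarea formula and (3) give
$$c\,2^{j(1-1/n)}(t_j-t_{j+1})\le\int_{\{u>t_{j+1}\}}|du|\le 2^{(j+1)(1-1/m)}\|\nabla\phi\|_{m,\infty}.$$
Define $s\in(1,\infty)$ by $1/s=1/m-1/n$. Summing a geometric series gives $t_j\le C2^{-j/s}\|\nabla\phi\|_{m,\infty}$, that is,
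$$\|u\|_{L^{s,\infty}}\le C\|\nabla\phi\|_{m,\infty}.$$
Unit balls have uniformly bounded volume, so $[\phi]\le C\|\nabla\phi\|_{m,\infty}$. Apply Lemma 1. ∎

## 3. The solvable model and smoothing

The Iwasawa decomposition identifies $X$ with the group $S=NA$, carrying a left-invariant metric. Its Lie algebra is $\mathfrak s=\mathfrak a\oplus\mathfrak n$.

Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots and $H_1,\dots,H_r$ the dual basis of $\mathfrak a$. Choose a basis $Y_1,\dots,Y_{m-r}$ of $\mathfrak n$ consisting of root vectors:
$$[H,Y_j]=\beta_j(H)Y_j\qquad(H\in\mathfrak a).$$
Each $\beta_j$ is a nonzero combination of the $\alpha_i$ with nonnegative integer coefficients. Put $2\rho=\sum_j\beta_j$. Then $\rho(H_i)>0$ for every $i$.

Regard $H_i,Y_j$ as left-invariant vector fields, with dual coframe $a^i,y^j$. We expand forms in the monomials $a^I\wedge y^J$, and let scalar operators act on the coefficients. The pointwise norm of a form is uniformly comparable to that of its coefficient vector. The *weight* of $a^I\wedge y^J$ is $\lambda_J=\sum_{j\in J}\beta_j$.

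The flow of $Z\in\mathfrak s$ is $R_{tZ}(x)=x\exp(tZ)$. For $H\in\mathfrak a$,
$$R_H^*(u\,a^I\wedge y^J)=e^{-\lambda_J(H)}(u\circ R_H)\,a^I\wedge y^J,\qquad R_H^*dV=e^{-2\rho(H)}dV.\tag{6}$$
In particular, the Lie derivative $\mathcal L_H$ acts on coefficients of weight $\lambda$ as $H-\lambda(H)$.

For $1\le p<\infty$, let $W^{-l,p}$ be the space of distributional forms $\sum_D Du_D$, with $u_D\in L^p$. Here $D$ runs over the words of length at most $l$ in the $H_i$ and $Y_j$. The norm is the infimum of $\sum_D\|u_D\|_p$ over all such representations.

**Lemma 2.** *There are properly supported operators $P$ and $Q$ on forms, of degrees $0$ and $-1$, which preserve $C_c^\infty$ and satisfy*
$$dP=Pd,\qquad 1-P^2=dQ+Qd.\tag{7}$$
*The operator $P$ is smoothing, and the maps*
$$P:W^{-l,p}\to W^{1,p}\cap W^{1,\infty},\qquad P:L^{m,\infty}\to L^{2m}\cap L^\infty,\qquad Q:L^m\to W^{1,m}$$
*are bounded. Moreover, $[Q\omega]\le C\|\omega\|_{m,\infty}$.*

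*Proof.* We use de Rham's regularization. Let $\mu$ be a smooth radial probability density supported in a small ball about $0$ in $\mathfrak s$. Put
$$P\omega=\int R_Z^*\omega\,\mu(Z)\,dZ,\qquad Q_0\omega=-\int\!\!\int_0^1\iota_ZR_{tZ}^*\omega\,dt\,\mu(Z)\,dZ.$$
Cartan's formula gives $1-P=dQ_0+Q_0d$. So (7) holds with $Q=Q_0(1+P)$.

In coefficients, $R_Z^*\omega(x)=E(Z)\omega(x\exp Z)$ for a smooth matrix function $E$. Therefore
$$P\omega(x)=\int_S\kappa(x^{-1}x')\,\omega(x')\,dV(x')$$
with $\kappa$ smooth and supported in the unit ball. Integration by parts gives, for each word $D$,
$$|P(Du)(x)|+|\nabla P(Du)(x)|\le C_D\int_{B(x,1)}|u|.$$
The kernel $\mathbf 1_{\{\operatorname{dist}(x,x')<1\}}$ is bounded and symmetric, and has bounded row integrals. It therefore maps $L^s$ to $L^p$ for $1\le s\le p\le\infty$. Since $L^{m,\infty}\subset L^1+L^{2m}$, the assertions about $P$ follow.

Taking $tZ$ as a new variable gives
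$$Q_0\omega(x)=-\int q(Z)\,\iota_ZE(Z)\,\omega(x\exp Z)\,dZ,$$
where
$$q(Z)=\int_1^\infty s^{m-1}\mu(sZ)\,ds=c|Z|^{-m}-\int_0^1s^{m-1}\mu(sZ)\,ds.$$
Thus the kernel of $Q_0$ is supported near the diagonal. Up to a smooth term, it is a sum of smooth multiples of the components of $Z|Z|^{-m}$, where $Z=\log(x^{-1}x')$. Hence $Q_0$ is a pseudodifferential operator of order $-1$, and
$$\|Q_0\omega\|_{W^{1,s}(B(x,1))}\le C_s\|\omega\|_{L^s(B(x,2))},\qquad1<s<\infty.$$
The constant is independent of $x$, since $Q_0$ commutes with left translations.

Summing over a cover shows that $Q_0:L^m\to W^{1,m}$ is bounded. Real interpolation gives
$$[Q_0\omega]\le C\sup_x\|\omega\|_{L^{m,\infty}(B(x,2))}.$$
Together with the bounds for $P$, this proves the assertions about $Q$. ∎

## 4. An explicit homotopy below the rank

Fix $1\le p<\infty$ and let $\mathcal W_p=\bigcup_lW^{-l,p}$. Call a linear operator on $\mathcal W_p$ *admissible* if it maps each $W^{-l,p}$ boundedly into some $W^{-l',p}$. Left-invariant differential operators, including $d$, are admissible. So are sums and products of admissible operators.

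**Proposition 3.** *There is an admissible operator $h$ of degree $-1$ such that*
$$\psi=dh\psi+hd\psi$$
*for every $\psi\in\mathcal W_p$ of degree less than $r$.*

*Proof.* Let $\delta$ be the Chevalley–Eilenberg differential on $\Lambda\mathfrak n^*$. Extend it to forms by
$$\delta(u\,a^I\wedge y^J)=(-1)^{|I|}u\,a^I\wedge\delta y^J.\tag{8}$$
The structure equations are $da^i=0$ and $dy^j=-\sum_i\beta_j(H_i)\,a^i\wedge y^j+\delta y^j$. They give
$$d=d_{\mathfrak a}+\delta+d_+,\qquad d_{\mathfrak a}=\sum_i a^i\wedge\mathcal L_{H_i},\qquad d_+=\sum_j y^j\wedge Y_j.\tag{9}$$
The operators $d_{\mathfrak a}$ and $\delta$ preserve weights. The $j$-th term of $d_+$ adds $\beta_j$ to the weight.

Let $\pi_i$ be the projection onto the components whose weight satisfies $\lambda(H_i)=0$. By (9), $d$ preserves $\ker\pi_i$, so $\pi_id=\pi_id\pi_i$.

Call a weight *full* if $\lambda(H_i)>0$ for all $i$. The space $\mathcal K=\bigcap_i\ker\pi_i$ consists of the forms having only full weights.

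**Step 1: removing the weights that are not full.** Fix $i$. On scalar distributions put $\tau_tu=u\circ R_{-tH_i}$ for $t\ge0$. By (6) and the root relations,
$$\|\tau_tu\|_p=e^{-2\rho(H_i)t/p}\|u\|_p,\qquad \tau_tH_j=H_j\tau_t,\qquad\tau_tY_j=e^{-t\beta_j(H_i)}Y_j\tau_t.$$
For every word $D$ we therefore have $\tau_tD=e^{-c_Dt}D\tau_t$ with $c_D\ge0$. This sign is the reason for using Sobolev spaces of negative order. It shows that $\tau_t$ has norm at most $e^{-2\rho(H_i)t/p}$ on every $W^{-l,p}$.

Consequently
$$G_i=\int_0^\infty\tau_t\,dt$$
is bounded on every $W^{-l,p}$. Since $\partial_t\tau_t=-H_i\tau_t$, we have $H_iG_i=1$. Define
$$h_i=\iota_{H_i}G_i\pi_i,\qquad T_i=1-dh_i-h_id.$$

The operator $d_i=\pi_id\pi_i$ has constant coefficients in our frame. It involves only the fields $H_j$ and those $Y_j$ with $\beta_j(H_i)=0$. It therefore commutes with $G_i$. Since $\iota_{H_i}$ preserves weights, Cartan's formula gives
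$$\pi_i(dh_i+h_id)=(d_i\iota_{H_i}+\iota_{H_i}d_i)G_i=\pi_i\mathcal L_{H_i}\pi_iG_i=H_iG_i\pi_i=\pi_i.$$
Thus $\pi_iT_i=0$.

Moreover $T_i$ preserves every $\ker\pi_j$, because $d$ and $h_i$ do. Hence $T_r\cdots T_1$ maps $\mathcal W_p$ into $\mathcal K$.

**Step 2: removing the full weights.** We claim that $H^q(\mathfrak n)$ has no full weight when $q<r$.

Let $\mathfrak g$ be the Lie algebra of the isometry group of $X$. Choose a Cartan subalgebra of $\mathfrak g_{\mathbb C}$ containing $\mathfrak a$, and positive roots compatible with the positive restricted roots. Let $\tilde\rho$ be their half-sum. Each simple root restricts on $\mathfrak a$ either to zero or to some $\alpha_i$. The algebra $\mathfrak n_{\mathbb C}$ is the nilradical of a standard parabolic subalgebra, and $\mathfrak a$ is central in its Levi factor.

Kostant's theorem [K, Theorem 5.14] says that $H^q(\mathfrak n_{\mathbb C})$ is a direct sum of irreducible modules for the Levi factor. Their highest weights have the form $w\tilde\rho-\tilde\rho$, with $w$ a Weyl group element of length $q$. As $\mathfrak a$ acts on $y^J$ by $-\lambda_J$, the weights of $H^q(\mathfrak n)$ in our convention have the form $(\tilde\rho-w\tilde\rho)|_{\mathfrak a}$.

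Write $w$ as a product of $q$ simple reflections. Then $\tilde\rho-w\tilde\rho$ lies in the span of the corresponding simple roots. Its restriction to $\mathfrak a$ thus involves at most $q$ of the $\alpha_i$. This proves the claim.

Declare the $y^J$ orthonormal. Finite-dimensional Hodge theory gives a weight-preserving map $h_0$ of degree $-1$ on $\Lambda\mathfrak n^*$ with
$$\delta h_0+h_0\delta=1-\Pi,$$
where $\Pi$ is the harmonic projection. Extend $h_0$ to forms with the sign rule (8), and extend $\Pi$ without a sign. Then $h_0$ anticommutes with $a^i\wedge$ and commutes with $\mathcal L_{H_i}$. So it anticommutes with $d_{\mathfrak a}$, and
$$T_0:=1-dh_0-h_0d=\Pi-d_+h_0-h_0d_+.$$

By the claim, $\Pi$ vanishes on forms in $\mathcal K$ of degree $<r$. Thus $T_0$ preserves the space of these forms, and raises the integer $\sum_i\lambda(H_i)$ by at least one. There are finitely many weights, so some power $T_0^b$ vanishes on that space.

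**Step 3: composition.** Suppose that $1-T=dh+hd$ and $1-T'=dh'+h'd$. Then $T$ commutes with $d$, and
$$1-T'T=d(h+h'T)+(h+h'T)d.$$
By induction,
$$1-T_0^bT_r\cdots T_1=dh+hd$$
for an admissible $h$. By Steps 1 and 2, the product on the left vanishes in degrees $<r$. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** By (7),
$$\phi=dQ\phi+Qd\phi+P^2\phi.$$
Since $Q\phi\in C_c^\infty$, we have $(f,dQ\phi)=0$. Lemmas 1 and 2 give
$$|(f,Qd\phi)|\le C\|f\|_1\|d\phi\|_{m,\infty}.$$
It remains to estimate $(f,P^2\phi)$.

*Case $k<r$.* Apply Proposition 3 with $p=2m$ to $P\phi$, and then apply $P$. This gives
$$P^2\phi=du+PhP\,d\phi,\qquad u=PhP\phi.\tag{10}$$
By Lemma 2, $u$ is smooth, and $u$ and $du$ are bounded. Choose cutoffs $\zeta_R\in C_c^\infty(X)$ with $0\le\zeta_R\le1$, $\zeta_R\to1$ pointwise and $\|d\zeta_R\|_\infty\to0$. Since $f\in L^1$,
$$(f,du)=\lim_{R\to\infty}(f,d(\zeta_Ru))=0.$$
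For a suitable $l$, the maps
$$L^{m,\infty}\xrightarrow{\ P\ }L^{2m}\xrightarrow{\ h\ }W^{-l,2m}\xrightarrow{\ P\ }L^\infty$$
are bounded. Hence $\|PhP\,d\phi\|_\infty\le C\|d\phi\|_{m,\infty}$, and (2) follows.

*Case $k\ge r$.* We cone to a regular point at infinity, as in [W]. Let $H=\sum_iH_i$ and $\Phi_t=R_{tH}$. A monomial of degree $j$ satisfies $\lambda_J(H)\ge|J|\ge j-r$. By (6), for forms $\sigma$ of degree $j\ge r$,
$$\|\Phi_t^*\sigma\|_\infty\le Ce^{-(j-r)t}\|\sigma\|_\infty\qquad(t\ge0).\tag{11}$$
Therefore
$$h_\infty\sigma=-\int_0^\infty\iota_H\Phi_t^*\sigma\,dt$$
defines a bounded operator on $L^\infty$ forms of degree $>r$. Cartan's formula gives
$$\sigma-\Phi_T^*\sigma=-d\int_0^T\iota_H\Phi_t^*\sigma\,dt-\int_0^T\iota_H\Phi_t^*d\sigma\,dt.\tag{12}$$

Take $\sigma=P^2\phi\in C_c^\infty$ and pair (12) with $f$. The first term on the right is the differential of a form in $C_c^\infty$, so it contributes zero. The forms $\Phi_T^*\sigma$ are uniformly bounded by (11). They tend to zero pointwise, because $x\exp(TH)$ leaves every compact set. Dominated convergence gives
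$$(f,P^2\phi)=(f,h_\infty P^2d\phi).$$
By Lemma 2, $\|P^2d\phi\|_\infty\le C\|d\phi\|_{m,\infty}$, and (2) follows. ∎

**Proof of Theorem B.**

(a) Let $F$ have degree $m-k$. Apply Theorem A to $f=*F$. It shows that the functional $d\phi\mapsto\int F\wedge\phi$ is well defined, with norm at most $C\|F\|_1$ relative to $\|\cdot\|_{m,\infty}$.

Extend it by Hahn–Banach to the closure of $C_c$ in $L^{m,\infty}$. The dual of this closure is $L^{m',1}$. We obtain $U$ with the required bound and $\int U\wedge d\phi=\int F\wedge\phi$ for all test forms $\phi$. Changing the sign of $U$ if necessary, $dU=F$.

(b) By (7), $\omega=dQ\omega+P^2\omega$.

If $j<r$, Proposition 3 applied to the closed form $P\omega\in L^{2m}$ gives $P^2\omega=d(PhP\omega)$. If $j>r$, then (11) and (12) give $P^2\omega=d(h_\infty P^2\omega)$. In both cases the primitive is bounded by $C\|\omega\|_{m,\infty}$.

For a test $j$-form $\gamma$, the form $d^*\gamma$ is co-closed and has degree $j-1\ge1$. Lemmas 1 and 2 give
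$$|(d^*\gamma,Q\omega)|\le C\|d^*\gamma\|_1\|\omega\|_{m,\infty}.$$
By Hahn–Banach there is $\theta'$ with $\|\theta'\|_\infty\le C\|\omega\|_{m,\infty}$ and $(d^*\gamma,\theta')=(d^*\gamma,Q\omega)$ for all $\gamma$. Thus $d\theta'=dQ\omega$. Add the two primitives.

(c) Use Proposition 3 with $p=m$, and put $\psi=Qd\phi+PhPd\phi$. By (7), (10) and Lemma 2,
$$d\psi=d\phi,\qquad\|\psi\|_{W^{1,m}}\le C\|d\phi\|_m.$$

In the charts of §2, let $\eta_\nu=\chi_\nu\psi$. The Euclidean Bourgain–Brezis theorem [BB, Theorem 5] gives a $k$-form $\sigma_\nu$ on $\mathbb R^m$ with
$$d\sigma_\nu=d\eta_\nu,\qquad\|\sigma_\nu\|_\infty+\|\nabla\sigma_\nu\|_m\le C\|d\eta_\nu\|_m.$$
The regularized Poincaré operator on a ball gains one derivative [CM]. So $\sigma_\nu-\eta_\nu=dv_\nu$ on $B_3$, with $\|v_\nu\|_{W^{2,m}(B_3)}\le C\|\eta_\nu\|_{W^{1,m}}$. Put
$$\theta_\nu=\eta_\nu+d(\zeta v_\nu)=\zeta\sigma_\nu+d\zeta\wedge v_\nu.$$
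This form is compactly supported in $U_\nu$, and $d\theta_\nu=d\eta_\nu$. Since $W^{2,m}(B_3)\subset L^\infty$,
$$\|\theta_\nu\|_\infty+\|\theta_\nu\|_{W^{1,m}}\le C\|\eta_\nu\|_{W^{1,m}}.$$
By bounded overlap, $\theta=\sum_\nu\theta_\nu$ has the required properties. ∎

## 6. Counterexamples

We test the inequalities on closed curves. Let $g$ be a smooth metric on $\mathbb R^m$ and $\Gamma$ a piecewise smooth closed curve. Mollify the tangent vector measure of $\Gamma$ in coordinates, and divide by $\sqrt{\det g}$. This gives $g$-divergence-free fields $f_\varepsilon\in C_c^\infty$ with
$$\limsup_{\varepsilon\to0}\|f_\varepsilon\|_1\le\operatorname{length}\Gamma,\qquad(f_\varepsilon,\phi)\to\int_\Gamma\phi.$$
So (1) implies a bound, uniform in $\phi$ and $\Gamma$, on
$$\mathcal R(g,\phi,\Gamma)=\frac{|\int_\Gamma\phi|}{\operatorname{length}(\Gamma)\,\|\nabla\phi\|_m}.$$
The same reasoning applies with $d\phi$ in place of $\nabla\phi$. For a fixed 1-form $\phi$, the ratio $\mathcal R$ does not change when $g$ is multiplied by a constant.

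### Proof of Theorem C(b)

**Step 1: model metrics.** Write points of $\mathbb R^m$ as $(z,x)$, where $z=(t,y)\in\mathbb R\times\mathbb R^{m-2}$ and $x\in\mathbb R$. For integers $K\ge2$ put
$$g_K=|dz|^2+w^2dx^2,\qquad w=(1+t^2+K^2|y|^2)^{1/2}.$$

Fix $\xi\in C_c^\infty(0,1)$ with $\xi(1/2)=1$. Fix a smooth function $\chi_0$ equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Set
$$L=K^{2/3},\qquad\chi(z)=\chi_0(L^{-1}\log|z|),\qquad\phi_K=\xi(x)\chi(z)\,dt.$$
Let $\Gamma$ be the boundary of the rectangle $\{0\le t\le1,\ y=0,\ 0\le x\le1/2\}$. Its length is at most 4, and $|\int_\Gamma\phi_K|=1$.

We have $|dx|=1/w$ and $\nabla dt=w\,\partial_tw\,dx\otimes dx$. Since $|\partial_tw|\le1$, it follows that $|\nabla dt|\le1/w$. Hence
$$|\nabla\phi_K|\le C\big(|\chi|/w+|d\chi|\big).$$
Also $dV=w\,dz\,dx$, and $w\le2K|z|$ for $|z|\ge1$. Therefore
$$\|\nabla\phi_K\|_m^m\le C\int_{|z|\le e^L}w^{1-m}\,dz+CKL^{-m}\int_{1\le|z|\le e^L}|z|^{1-m}\,dz.$$
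Both integrals are over subsets of $\mathbb R^{m-1}$. Substitute $y'=Ky$ in the first. Since $m\ge3$, we get
$$\|\nabla\phi_K\|_m^m\le CK^{2-m}(L+\log K)+CKL^{1-m}\le CK^{-1/3}.$$
Thus
$$\mathcal R(g_K,\phi_K,\Gamma)\to\infty\qquad(K\to\infty).\tag{13}$$
For each $K$, this ratio depends only on the metric in a compact part of the slab $0\le x\le1$. We now place all these slabs in a single manifold.

**Step 2: a curvature formula.** Let $(B,g_B)$ be complete. Consider $g=g_B+w^2dx^2$ on $B\times\mathbb R$, where $w\ge1$ is smooth and may depend on $x$. This metric is complete.

Take a local orthonormal coframe $e^a$ of $B$, and put $e^0=w\,dx$. The connection forms are those of $B$, together with $\omega^0{}_a=w_a\,dx$. So the curvature forms are those of $B$, together with
$$\Omega^0{}_a=w^{-1}\sum_b(\operatorname{Hess}_Bw)_{ab}\,e^b\wedge e^0.$$
No $x$-derivative of $w$ occurs.

Every tangent 2-plane has an orthonormal basis $v_1,\ \cos\vartheta\,v_2+\sin\vartheta\,w^{-1}\partial_x$, with $v_1,v_2$ orthonormal in $TB$. Its sectional curvature is
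$$\cos^2\vartheta\,\sec_B(v_1,v_2)-\sin^2\vartheta\,\frac{\operatorname{Hess}_Bw(v_1,v_1)}{w}.\tag{14}$$
If $w=|U|$ for a vector-valued function $U$, then for $v\in TB$,
$$w\operatorname{Hess}_Bw(v,v)=\langle U,\operatorname{Hess}_BU(v,v)\rangle+|dU(v)|^2-|dw(v)|^2,\tag{15}$$
and $|dw(v)|\le|dU(v)|$.

**Step 3: the example with $-1\le\sec\le0$.** Take $B=\mathbb R^{m-1}$. Choose a smooth $\epsilon:\mathbb R\to(0,1]$ which, for each $K\ge2$, equals $1/K$ on some interval $[x_K,x_K+K]$. Put
$$U=(1,\epsilon(x)t,y),\qquad w=|U|.$$
By (15), $0\le\operatorname{Hess}_Bw\le g_B/w$. By (14), $-1\le\sec\le0$.

The map $(z,x)\mapsto(Kz,x_K+Kx)$ pulls $g$ back to $K^2g_K$ on the slab $0\le x\le1$. By (13), inequality (1) fails for $g$.

**Step 4: the example with $\sec\le-1$.** Take $B=\mathbb H^{m-1}$, with the coordinates $z=(t,y)$ of the hyperboloid model:
$$g_B=|dz|^2-\frac{(z\cdot dz)^2}{1+|z|^2}.$$
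The function $\sqrt{1+|z|^2}$ and the coordinates of $z$ all satisfy $\operatorname{Hess}_Bu=u\,g_B$. For smooth functions $a,b$ of $x$, put
$$U=\big(\sqrt{1+|z|^2},\ a(x)t,\ b(x)y\big),\qquad w=|U|.$$
By (15), $\operatorname{Hess}_Bw\ge w\,g_B$. By (14), $\sec\le-1$ for every choice of $a$ and $b$.

On $[2K,2K+1]$ take $a=A_K$ and $b=KA_K$, with a constant $A_K\ge1$. Pull back $A_K^2g$ by the map
$$(z,x)\mapsto(z/A_K,\ 2K+x/A_K).$$
For fixed $K$, as $A_K\to\infty$, the result converges smoothly to $g_K$ on compact parts of the slab $0\le x\le1$. Choose $A_K$ so large that the ratio $\mathcal R$ for this metric is at least $\frac12\mathcal R(g_K,\phi_K,\Gamma)$. Extend $a$ and $b$ smoothly to $\mathbb R$. By (13), inequality (1) fails for $g$. ∎

### Proof of Proposition D

Write the metric of $\mathbb H^2$ as $ds^2+\cosh^2s\,dx^2$. Fix $\chi\in C_c^\infty(-2,2)$ equal to 1 on $[-1,1]$.

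(i) The gradient of a Busemann function of the factor $\mathbb H^2$ is a unit vector field of divergence 1. By the divergence theorem, (3) holds with $n=\infty$. Theorem C(a) then gives (1).

Let $t$ be the coordinate on $\mathbb R$, and put
$$\phi=\chi(t/R)\chi(s/R)\chi(x/R)\,dx.$$
Then $|d\phi|\le C/(R\cosh s)$, so
$$\|d\phi\|_3^3\le CR^{-3}R^2\int_{\mathbb R}\cosh^{-2}s\,ds\le C/R.$$
The boundary of $\{s=0,\ 0\le x\le R,\ 0\le t\le2R\}$ has length $6R$. The integral of $\phi$ over it has absolute value $R$. Let $R\to\infty$.

(ii) Here $m=2r$. The form $\omega_R=\bigwedge_{i=1}^r\chi(x_i/R)\,dx_i$ is closed, and
$$\|\omega_R\|_m\le\Big(CR\int_{\mathbb R}\cosh^{1-m}s\,ds\Big)^{r/m}\le CR^{1/2}.$$
Suppose $d\theta=\omega_R$ with $\theta$ bounded. Mollify in coordinates, and apply Stokes' theorem to the cube $\{s_i=0,\ |x_i|\le R/2\text{ for all }i\}$. This gives $R^r\le CR^{r-1}\|\theta\|_\infty$. Hence $\|\theta\|_\infty\ge cR^{1/2}\|\omega_R\|_m$. Let $R\to\infty$. ∎
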